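# Minimal ellipsoids and the surface area of the cross-polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among symmetric convex bodies in $\mathbb R^n$ whose ellipsoid of minimal volume is the Euclidean unit ball, the regular cross-polytope is proved to be the unique minimiser of surface area, provided that $n=2$, $n=3$ or $n\ge9$. For $n\ge 9$ it is also proved that a symmetric convex body whose ellipsoid of maximal volume is the unit ball has a central section no larger than the smallest central section of the cube.

## §0. Introduction.

A convex body is in *John's position* if the largest ellipsoid inside it is the Euclidean unit ball $B_2^n$, and in *Löwner's position* if the smallest ellipsoid containing it is $B_2^n$. Among symmetric bodies in John's position, the cube has the largest volume and surface area (Ball, [B₁], [B₂]) and the largest mean width (Schechtman and Schmuckenschläger, [S-S]). Among symmetric bodies in Löwner's position, the cross-polytope $B_1^n$ has the least volume (Barthe, [Ba]) and the least mean width [S-S].

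The sixth case, that of surface area in Löwner's position, seems to have remained open. In John's position, surface area is controlled by volume because the body contains $B_2^n$, but there is no dual form of that argument. Barthe's theorem and the isoperimetric inequality together give a lower bound which misses the surface area of $B_1^n$ by a factor tending to $\sqrt{\pi/2e}=0.76\ldots$. This paper obtains the sharp bound in all but five dimensions. (Here $|\cdot|$ denotes measure of the appropriate dimension and $\|\cdot\|$ is the Euclidean norm.)

**Theorem 1.** *Let $n=2$, $n=3$ or $n\ge 9$, and let $C$ be a symmetric convex body in $\mathbb R^n$ in Löwner's position. Then*
$$|\partial C|\ \ge\ |\partial B_1^n|=\frac{2^n\sqrt n}{(n-1)!},$$
*with equality only if $C$ is an orthogonal image of $B_1^n$.*

**Theorem 2.** *Let $n\ge9$ and let $K$ be a symmetric convex body in $\mathbb R^n$ in John's position. Then there is a unit vector $u\in\partial K$ for which*
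$$|K\cap u^\perp|\le 2^{n-1}.$$

Theorem 2 is sharp, since no central section of $[-1,1]^n$ has volume less than $2^{n-1}$, [H]. The dimensions $4\le n\le 8$ of the surface area problem are not settled here. For them the method shows only that $B_1^n$ minimises $|\partial C|^n|C|^{9-n}$.

Section 1 deduces Theorem 2, and Theorem 1 for $n\ge9$, from an estimate for a geometric mean of sections. The deduction of Theorem 1 uses the recent solution [O] of the symmetric Mahler conjecture. The same section treats $n=2$ and $n=3$ by elementary means. The estimate for sections is proved in Section 2, using a transport argument of Li and Huang, [L-H].

## §1. Surface area in Löwner's position.

Two known results are needed. The first is due to John, [J], and the second is Mahler's conjectured inequality, proved in [O].

**Lemma 3.** *If a symmetric convex body in $\mathbb R^n$ is in John's or Löwner's position, then there are unit vectors $(u_i)_1^m$ on its boundary and positive numbers $(c_i)_1^m$ such that*
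$$\sum_{i=1}^m c_i\,u_i\otimes u_i=I_n.\tag{1}$$

**Lemma 4.** *Every symmetric convex body $L$ in $\mathbb R^d$ satisfies $|L|\,|L^\circ|\ge 4^d/d!$.*

Condition (1) implies that $\sum c_i=n$ and that $\sum c_i\langle u_i,x\rangle^2=\|x\|^2$ for all $x$. The distance of the system from an orthonormal basis will be measured, as in [L-H], by
$$\Delta=\sum_{i,j}c_ic_j\langle u_i,u_j\rangle^2\big(1-\langle u_i,u_j\rangle^2\big).$$
Throughout the paper,
$$\kappa=\frac2\pi-\frac12=0.1366\ldots,\qquad \delta_n=\kappa(n-3)-\frac{389}{480}.$$
Since $6\kappa>0.819$ and $389/480<0.811$, the number $\delta_n$ is positive for $n\ge9$. The main estimate is the following.

**Theorem 2′.** *Let $n\ge2$, let unit vectors $(u_i)$ and positive numbers $(c_i)$ satisfy (1), and let*
$$K_0=\{x\in\mathbb R^n:\ |\langle x,u_i\rangle|\le1,\ 1\le i\le m\}.$$
*Then*
$$\prod_{i=1}^m\left(\frac{|K_0\cap u_i^\perp|}{2^{n-1}}\right)^{c_i}\le e^{-\delta_n\Delta}.$$

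A body in John's position is contained in the body $K_0$ determined by its contact points, so Theorem 2 is an immediate consequence.

**Proof of Theorem 1 for $n\ge9$.** Take $(u_i)$ and $(c_i)$ from Lemma 3 and let $P_i$ be the orthogonal projection onto $u_i^\perp$. The first step compares surface area with shadows. (Compare [B-M] for orthonormal bases, and [B₃] for shadows along systems satisfying (1).) For each unit vector $\nu$, the Cauchy–Schwarz inequality gives $\sum c_i|\langle\nu,u_i\rangle|\le\sqrt n$. Integrate this over $\partial C$, with $\nu$ the outer normal, and apply the AM–GM inequality:
$$|\partial C|\ \ge\ \frac2{\sqrt n}\sum_i c_i|P_iC|\ \ge\ 2\sqrt n\prod_i|P_iC|^{c_i/n}.$$
The polar of $P_iC$ in $u_i^\perp$ is $C^\circ\cap u_i^\perp$, and $C^\circ\subset K_0$ because $\pm u_j\in C$ for every $j$. Hence, by Lemma 4,
$$|P_iC|\ge\frac{4^{n-1}}{(n-1)!\,|K_0\cap u_i^\perp|}.$$
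Theorem 2′ now yields, for every $n\ge 2$,
$$|\partial C|\ \ge\ e^{\delta_n\Delta/n}\,|\partial B_1^n|.\tag{2}$$

For $n\ge9$ this proves the inequality, and shows that equality forces $\Delta=0$. In that case any two of the $u_i$ are parallel or orthogonal. They span $\mathbb R^n$, so $C$ contains an orthogonal image of $B_1^n$. Surface area is strictly increasing on convex bodies, and so $C$ equals this image. $\square$

In low dimensions the boundary of the convex hull of the contact points can be compared with the sphere one face at a time, in the manner of Fejes Tóth, [F]. For $n=3$ the comparison is as follows.

**Lemma 5.** *Let $T$ be a triangle whose vertices are unit vectors in $\mathbb R^3$ and whose plane is at distance $h\ge1/\sqrt3$ from the origin. If $T$ subtends the solid angle $\Omega$ at the origin, then $|T|\ge\sqrt3\,\Omega/\pi$, with equality only if the vertices are orthonormal.*

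**Proof.** Let $T$ have vertices $a_1,a_2,a_3$, angles $\alpha_1\ge\alpha_2\ge\alpha_3$ and circumradius $R=\sqrt{1-h^2}$. First observe that
$$27\prod\cos\alpha_i\le8\prod\sin^2\alpha_i.\tag{3}$$
This is trivial unless $T$ is acute. If it is, put $c=\cos\alpha_3\ge\frac12$ and $D=\cos(\alpha_1-\alpha_2)\in(c,1]$. Since $(D+c)^2/(D-c)$ decreases for $c<D<3c$,
$$\frac{\prod\sin^2\alpha_i}{\prod\cos\alpha_i}=\frac{(1-c^2)(D+c)^2}{2c\,(D-c)}\ge\frac{(1+c)^3}{2c}\ge\frac{27}8 .$$

Now set
$$k=\sqrt3\,h,\qquad \sigma=\tfrac32R^2=\tfrac12(3-k^2),\qquad \tau=2|T|/\sqrt3.$$
Then $1\le k\le\sqrt3$. Also $\tau\le\sigma\le1$, because the largest triangle in a circle is equilateral. By the formula for a solid angle (see [E]),
$$\cot\frac\Omega2=\frac{1+\sum_{i<j}\langle a_i,a_j\rangle}{|\det(a_1,a_2,a_3)|}.$$
The denominator is $2h|T|=k\tau$. The sides of $T$ have lengths $2R\sin\alpha_i$, and $\sum\sin^2\alpha_i=2+2\prod\cos\alpha_i$, so the numerator is
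$$4-2R^2\sum\sin^2\alpha_i=4h^2-4R^2\prod\cos\alpha_i.$$
Using (3) and $|T|=2R^2\prod\sin\alpha_i$, we obtain
$$3\tau\cot\frac\Omega2\ \ge\ 4k-\frac{\tau^2}{\sigma k}\ \ge\ 4-\tau^2 .$$
The second inequality holds because
$$\tau^2\Big(\frac1{\sigma k}-1\Big)\le\frac{\tau^2(1-\sigma)}{\sigma}\le1-\sigma=\frac{k^2-1}2\le4(k-1).$$

Finally, the partial fraction expansion of the tangent shows that
$$\frac{4-\tau^2}{\tau}\tan\frac{\pi\tau}4=\frac8\pi\sum_{j=1,3,5,\ldots}\frac{4-\tau^2}{4j^2-\tau^2}$$
is strictly decreasing on $(0,1]$. Its value at $\tau=1$ is $3$. Thus $\cot(\Omega/2)\ge\cot(\pi\tau/4)$, that is, $\Omega\le\pi\tau/2=\pi|T|/\sqrt3$. Equality requires $\tau=\sigma=1$, and then $T$ is equilateral with side $\sqrt2$. $\square$

**Proof of Theorem 1 for $n=2,3$.** Let $C_0\subset C$ be the convex hull of the points $\pm u_i$. By (1), every unit vector $\nu$ satisfies $\max_i|\langle\nu,u_i\rangle|\ge1/\sqrt n$. So the hyperplane of each facet of $C_0$ is at distance at least $1/\sqrt n$ from the origin.

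If $n=2$, each side of $C_0$ therefore subtends an angle $\alpha\le\pi/2$. Its length is $2\sin(\alpha/2)\ge2\sqrt2\,\alpha/\pi$, and summation gives $|\partial C_0|\ge4\sqrt2$.

If $n=3$, triangulate the facets of $C_0$ without adding vertices. The solid angles sum to $4\pi$, so Lemma 5 gives $|\partial C_0|\ge4\sqrt3$.

In either case, equality implies that $C_0$ contains an orthonormal basis, and the proof ends as before. $\square$

## §2. Sections perpendicular to contact points.

Projecting (1) onto $u_i^\perp$ gives a decomposition of the identity on that subspace. Following Ball, [B₁], one can then apply the Brascamp–Lieb inequality, which gives $|K_0\cap u_i^\perp|\le\sqrt e\,2^{n-1}$ (see also [A-B]). The unwanted factor arises because projection shortens the vectors.

On the other hand, the Brascamp–Lieb bound can be improved when the projected system is not orthogonal. After summing over $i$, the loss will be at most a fixed multiple of $\Delta$, while the improvement will be a multiple of $(n-2)\Delta$.

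The improvement is expressed by means of the even convex function
$$\psi(t)=|t|-1+e^{-|t|},\qquad \psi''(t)=e^{-|t|}.$$
In the next two statements, $(v_j)$ is a finite sequence of unit vectors in $\mathbb R^d$ and $(\omega_j)$ are positive numbers with $\sum\omega_jv_j\otimes v_j=I_d$. Write
$$q_{jk}=\omega_j\omega_k\langle v_j,v_k\rangle^2,\qquad s_{jk}=\sqrt{1-\langle v_j,v_k\rangle^2},$$
so that $\sum_kq_{jk}=\omega_j$. The following is Lemma 2.2 of [L-H], with their proof.

**Lemma 6.** *For positive numbers $(w_j)$,*
$$\log\det\sum_j\omega_jw_j\,v_j\otimes v_j\ \ge\ \sum_j\omega_j\log w_j+\frac12\sum_{j,k}q_{jk}\,\psi\Big(\log\frac{w_j}{w_k}\Big).$$

**Proof.** By homogeneity assume that $\min w_j=1$. For $l\ge1$ put
$$M_l=\sum\omega_j\min(w_j,l)\,v_j\otimes v_j,\qquad F(l)=\log\det M_l-\sum\omega_j\log\min(w_j,l).$$
Then $F(1)=0$. Since $lM_l^{-1}-I\ge I-M_l/l$, for all but finitely many $l$ we have
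$$lF'(l)=\sum_{w_j>l}\omega_j\langle(lM_l^{-1}-I)v_j,v_j\rangle\ \ge\sum_{w_k<l<w_j}q_{jk}\Big(1-\frac{w_k}l\Big).$$
Integrate with respect to $dl/l$ from $1$ to $\max w_j$. $\square$

Let $\xi$ denote the product of two independent standard Gaussian variables. The next result is a version of Proposition 2.3 of [L-H] with free parameters $\lambda_j$.

**Proposition 7.** *Let $(h_j)$ and $(\lambda_j)$ be positive numbers and let $L=\{x\in\mathbb R^d:|\langle x,v_j\rangle|\le h_j\text{ for all }j\}$. Then*
$$\log\frac{|L|}{2^d}\le\sum_j\omega_j(\lambda_jh_j-1-\log\lambda_j)-\frac12\sum_{j,k}q_{jk}\,\mathbb E\,\psi\Big(\log\frac{\lambda_j}{\lambda_k}+s_{jk}\xi\Big).$$

**Proof.** Let $G$ be a standard Gaussian vector in $\mathbb R^d$. By Brenier's theorem, [Br], there is a convex function $\varphi$ such that $\nabla\varphi(G)$ is uniformly distributed on $L$. Its Alexandrov Hessian $A(x)\ge0$ exists almost everywhere, and by [Mc] it satisfies almost everywhere
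$$\det A(x)=|L|\,(2\pi)^{-d/2}e^{-\|x\|^2/2}.$$
Hence $\mathbb E\log\det A(G)=\log|L|-\frac d2\log(2\pi e)$.

On a line parallel to $v_j$, the function $\varphi$ is convex with slopes in $[-h_j,h_j]$. So the integral of $\langle Av_j,v_j\rangle$ along almost every such line is at most $2h_j$. By Fubini's theorem,
$$\mathbb E\Big[e^{\langle G,v_j\rangle^2/2}\langle A(G)v_j,v_j\rangle\Big]\le\sqrt{2/\pi}\;h_j.$$
Set $M=\sum\omega_j\lambda_je^{\langle G,v_j\rangle^2/2}\,v_j\otimes v_j$. The matrix $N=\sqrt{\pi/2}\,MA(G)$ has positive eigenvalues, so $\log\det N\le\operatorname{tr}N-d$. Taking expectations,
$$\log\frac{|L|}{2^d}-\frac d2+\mathbb E\log\det M\ \le\ \sum_j\omega_j(\lambda_jh_j-1).$$

The variables $\langle G,v_j+v_k\rangle$ and $\langle G,v_j-v_k\rangle$ are independent, so $\frac12(\langle G,v_j\rangle^2-\langle G,v_k\rangle^2)$ has the same distribution as $s_{jk}\xi$. Lemma 6 therefore gives
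$$\mathbb E\log\det M\ge\sum_j\omega_j\log\lambda_j+\frac d2+\frac12\sum_{j,k}q_{jk}\,\mathbb E\,\psi\Big(\log\frac{\lambda_j}{\lambda_k}+s_{jk}\xi\Big),$$
and the proposition follows. $\square$

The two contributions to the argument of $\psi$ can be separated.

**Lemma 8.** *For $a\in\mathbb R$ and $s,\theta\in[0,1]$,*
$$\mathbb E\,\psi(a+s\xi)\ \ge\ 2\kappa\theta s^2+\big(1-\tfrac38\theta\big)\psi(a).$$

**Proof.** We have $\mathbb E|\xi|=2/\pi$ and, in polar coordinates,
$$\mathbb Ee^{-|\xi|}=\frac2\pi\int_0^{\pi/2}\frac{dt}{1+\sin t}=\frac2\pi.$$
So $\mathbb E\psi(\xi)=2\kappa$. Let $g(a)=\mathbb E\psi(a+s\xi)$. The ratio $\psi(t)/t^2=\int_0^1(1-r)e^{-r|t|}\,dr$ decreases with $|t|$, so $g(0)\ge2\kappa s^2$. Also $g$ is even, and
$$g''(a)=\mathbb Ee^{-|a+s\xi|}\ge\tfrac2\pi e^{-|a|}\ge\tfrac58\psi''(a).$$
Hence $g(a)\ge2\kappa s^2+\frac58\psi(a)$. Jensen's inequality gives $g(a)\ge\psi(a)$ as well. Combine these two bounds with weights $\theta$ and $1-\theta$. $\square$

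Return now to the system (1), and let $P_i$ again be the orthogonal projection onto $u_i^\perp$. The next lemma says that, on average, projection along a contact point destroys only a proportion $2/n$ of $\Delta$. It is the source of the dependence on dimension.

**Lemma 9.** *Put*
$$\Delta_i=\sum_jc_j\|P_iu_j\|^4-\sum_{j,k}c_jc_k\langle P_iu_j,P_iu_k\rangle^4.$$
*Then $\sum_ic_i\Delta_i\ge(n-2)\Delta$.*

**Proof.** On the space of symmetric $n\times n$ matrices, with the Hilbert–Schmidt inner product, consider the self-adjoint operator
$$\Phi(X)=\sum_jc_j\langle Xu_j,u_j\rangle\,u_j\otimes u_j.$$
Since
$$\langle\Phi X,X\rangle=\sum c_j\langle Xu_j,u_j\rangle^2\le\sum c_j\|Xu_j\|^2=\operatorname{tr}X^2,$$
the spectrum of $\Phi$ lies in $[0,1]$. Moreover $\operatorname{tr}\Phi=n=\sum c_jc_k\langle u_j,u_k\rangle^2$ and $\operatorname{tr}\Phi^2=\sum c_jc_k\langle u_j,u_k\rangle^4$, so that $\Delta=\operatorname{tr}(\Phi-\Phi^2)$.

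The map $Q_i(X)=P_iXP_i$ is an orthogonal projection on the same space, and it takes $u_j\otimes u_j$ to $P_iu_j\otimes P_iu_j$. Therefore
$$\Delta_i=\operatorname{tr}(Q_i\Phi Q_i)-\|Q_i\Phi Q_i\|_{HS}^2\ \ge\ \operatorname{tr}(Q_i\Phi)-\|\Phi Q_i\|_{HS}^2=\operatorname{tr}\big(Q_i(\Phi-\Phi^2)\big).$$
Expanding $P_i=I-u_i\otimes u_i$ and using (1) gives
$$\sum_ic_iQ_i(X)=(n-2)X+\Phi(X).$$
Hence $\sum c_i\Delta_i\ge(n-2)\Delta+\operatorname{tr}(\Phi^2-\Phi^3)\ge(n-2)\Delta$. $\square$

The last ingredient is a numerical inequality, which is verified in the appendix.

**Lemma 10.** *For $x,y\in(0,1]$ let*
$$\Lambda(x,y)=\frac{x+y}2-1-\log(xy)-\frac12\Big(1-\frac38x^2y^2\Big)\psi\Big(2\log\frac yx\Big).$$
*Then*
$$\Lambda(x,y)\le\frac{49}{96}\cdot\frac{2-x^2-y^2}2+(1-x^2)(1-y^2)\Big(\frac18+\frac3{10xy}\Big).$$

**Proof of Theorem 2′.** Fix $i$, put $d=n-1$, and discard the indices $j$ for which $P_iu_j=0$. For the remaining indices set
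$$b_j=\|P_iu_j\|,\qquad v_j=P_iu_j/b_j,\qquad \omega_j=c_jb_j^2.$$
Then $\sum\omega_jv_j\otimes v_j$ is the identity on $u_i^\perp$, and $K_0\cap u_i^\perp$ is the body $L$ of Proposition 7 with $h_j=1/b_j$. Write
$$\beta_i=\sum_j\omega_j(1-b_j^2),\qquad \gamma_i=\sum_{j,k}q_{jk}(1-b_j^2)(1-b_k^2).$$
Since $1-b_j^2=\langle u_i,u_j\rangle^2$, we have $\sum_jc_j(1-b_j^2)\le1$ and $\sum_ic_i\beta_i=\Delta$.

Apply Proposition 7 with $\lambda_j=b_j^2$, and estimate the $(j,k)$ term by Lemma 8 with $\theta=b_j^2b_k^2$. As $(q_{jk})$ is symmetric with row sums $\omega_j$, the result is
$$\log\frac{|K_0\cap u_i^\perp|}{2^{n-1}}\ \le\ \sum_{j,k}q_{jk}\Lambda(b_j,b_k)-\kappa\sum_{j,k}q_{jk}b_j^2b_k^2s_{jk}^2.\tag{4}$$

For the first sum in (4), the bound $q_{jk}\le\omega_j\omega_k$ and the Cauchy–Schwarz inequality give
$$\sum_{j,k}q_{jk}\frac{(1-b_j^2)(1-b_k^2)}{b_jb_k}\le\Big(\sum_jc_jb_j(1-b_j^2)\Big)^2\le\beta_i\sum_jc_j(1-b_j^2)\le\beta_i.$$
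So by Lemma 10,
$$\sum_{j,k}q_{jk}\Lambda(b_j,b_k)\le\Big(\frac{49}{96}+\frac3{10}\Big)\beta_i+\frac{\gamma_i}8=\frac{389}{480}\beta_i+\frac{\gamma_i}8.$$

For the second sum in (4), note that
$$\sum_{j,k}q_{jk}b_j^2b_k^2=d-2\beta_i+\gamma_i,\qquad \sum_jc_jb_j^4=d-\beta_i,$$
and that
$$q_{jk}b_j^2b_k^2\langle v_j,v_k\rangle^2=c_jc_k\langle P_iu_j,P_iu_k\rangle^4.$$
Hence
$$\sum_{j,k}q_{jk}b_j^2b_k^2s_{jk}^2=\Delta_i-\beta_i+\gamma_i.$$

Since $\kappa>\frac18$ and $\gamma_i\ge0$, inequality (4) implies that
$$\log\frac{|K_0\cap u_i^\perp|}{2^{n-1}}\le\Big(\frac{389}{480}+\kappa\Big)\beta_i-\kappa\Delta_i.$$
Multiply by $c_i$, sum over $i$ and apply Lemma 9:
$$\sum_ic_i\log\frac{|K_0\cap u_i^\perp|}{2^{n-1}}\le\Big(\frac{389}{480}+\kappa-\kappa(n-2)\Big)\Delta=-\delta_n\Delta.\qquad\square$$

**Remark.** Apply Proposition 7 to $K_0$ itself, with $h_j=\lambda_j=1$, and Lemma 8 with $\theta=1$. This gives $|K_0|\le2^ne^{-\kappa\Delta}$, essentially as in [L-H]. By Lemma 4, a symmetric body $C$ in Löwner's position therefore has $|C|\ge e^{\kappa\Delta}|B_1^n|$. Together with (2), this proves the statement made in the introduction: for $4\le n\le8$,
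$$\left(\frac{|\partial C|}{|\partial B_1^n|}\right)^n\left(\frac{|C|}{|B_1^n|}\right)^{9-n}\ge e^{\delta_9\Delta}\ge1.$$

**Remark.** Some restriction on the dimension is needed if the product in Theorem 2′ is to be at most $1$. That product equals $4/3$ for the regular hexagon, and $2/\sqrt3$ for the regular hexagonal prism in $\mathbb R^3$. This is why Theorem 1 required a separate argument for $n=2$ and $n=3$.

## Appendix.

**Proof of Lemma 10.** By symmetry assume that $x=ty$ with $0<t\le1$. Then $\psi(2\log(y/x))=-2\log t-1+t^2$, and so
$$\Lambda=\frac{y(1+t)}2-1-2\log y+\frac{1-t^2}2+\frac3{16}t^2y^4\,(-2\log t-1+t^2).$$
Use the inequality $-2\log r\le1/r-r$, valid for $0<r\le1$, with $r=y$ and $r=t$, and replace $y^4$ by $1$. This gives
$$\Lambda\le\frac{1-t^2}2\Big[\frac t{1+t}+\frac38t(1-t)\Big]+(1-y)\Big[\frac{1-t}2+\frac1y\Big].$$
Since $t/(1+t)\le\frac12-\frac14(1-t)$, the first bracket is at most
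$$\tfrac12+\tfrac18(1-t)(3t-2)\le\tfrac{49}{96}.$$

Now $2-x^2-y^2=(1-t^2)+(1-y^2)(1+t^2)$ and $\frac{49}{96}>\frac12$. So it suffices to prove that
$$H=(1+y)\Big[\frac{1+t^2}4+\frac{1-t^2y^2}8+\frac3{10}\Big(\frac1{ty^2}-t\Big)\Big]-\frac{1-t}2-\frac1y$$
is non-negative. As a function of $t$, $H$ is convex, so it lies above its tangent at $t=1$:
$$H\ge(1-y)H_0+(1-t)H_1,$$
where
$$H_0=\frac{(1+y)^2}8+\frac{3-4y}{10y^2}-\frac15,\qquad H_1=(1+y)\Big(\frac{y^2}4+\frac3{10y^2}-\frac15\Big)-\frac12.$$

If $y\le\frac35$, then $H_0\ge\frac18+\frac16-\frac15>0$. If $y\ge\frac35$, the inequality $3-4y\ge-y^2$ gives $H_0\ge\frac8{25}-\frac1{10}-\frac15>0$.

The function $y^2/4+3/(10y^2)$ decreases on $(0,1]$. If $y\ge\frac12$, it is at least $\frac{11}{20}$, and $H_1\ge\frac32\cdot\frac7{20}-\frac12>0$. If $y\le\frac12$, it is at least $\frac65$, and $H_1\ge\frac12$. Hence $H\ge0$. $\square$
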